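\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\proof[1]{\noindent\textit{Proof#1}}
\newcommand\proofskip{\vspace{\theorempostskipamount}}
\let\eps=\varepsilon
\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\qed{\ifhmode\unskip\nobreak\fi\quad
   \ifmmode\square\else\hbox{$\square$}\fi}

\begin{document}

\begin{center}
\large\bfseries
T-ENTROPY AND VARIATIONAL PRINCIPLE\\
FOR THE SPECTRAL RADIUS OF POSITIVE OPERATORS\\
ON BANACH FUNCTION SPACES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand\abstractname{}
\begin{abstract}
We extend Bakhtin's variational principle from weighted shift operators on $L^1$ to all order
continuous positive operators on Banach function spaces with norming K\"othe dual. The
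\emph{$t$-entropy} in this principle is defined without iterating the operator, and the maximum is
attained at an ergodic measure. For every positive operator on $L^p$, $p<\infty$, we compute the
$t$-entropy: it is a combination of two conditional entropies with coefficients $1/p$ and $1-1/p$.
It follows that the infimum over time in Bakhtin's definition is superfluous. We also obtain
variational principles for matrix weights, and for sums of weighted shifts without growth
conditions.
\end{abstract}

\bigbreak

\quad\parbox{13cm}{\textbf{Keywords:} {\itshape positive operator, weighted shift operator,
spectral radius, variational principle, $t$-entropy, stationary measure}

\medbreak \textbf{2020 MSC:} 37A35, 47B37, 47B65, 46E30}

\bigbreak\bigskip

This paper expresses the spectral radius of a positive operator through an entropy. Our starting
point is the theorem of Bakhtin \cite{B}: the logarithm of the spectral radius of the operator
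$f\mapsto e^\varphi f\circ\alpha$ on $L^1(X,m)$ is the maximum of $\mu(\varphi)+\tau(\mu)$ over the
finitely additive invariant measures $\mu$. There the $t$-entropy $\tau$ is an infimum
$\inf_n\tau_n/n$ that involves all iterates of~$\alpha$. We show that such a principle needs neither
the space $L^1$, nor a single mapping $\alpha$, nor the iterates.

Antonevich, Bakhtin and Lebedev \cite{ABL} carried the theorem over to transfer operators and to
weighted shifts on $L^p$ with scalar weights. Bakhtin and Lebedev \cite{BL1,BL2} simplified $\tau_n$
and identified it with a Kullback--Leibler divergence taken with the minus sign; their formulae
retain the infimum over $n$. For expanding maps and some related classes, $\tau$ is expressed through
the Kolmogorov--Sinai entropy \cite{LS,BK,BL3}. Noncommutative weights were studied in \cite{LS}
for topological Markov chains, and in \cite{KL} for weighted endomorphisms of Banach algebras. For
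\emph{sums} of weighted shifts, Antonevich and Zajkowski \cite{AZ} proved that a dual functional
exists and constructed it in the subexponential case. A parallel line of work begins with the
Donsker--Varadhan formula \cite{DV} for spaces with the uniform norm. Wu \cite{Wu} obtained a version
for $L^p$ under a uniform integrability assumption, which shifts in general do not satisfy.

Our Theorem \ref{t:VP} applies to Lebesgue, Orlicz, Lorentz, mixed norm and other spaces, and it has
no hypothesis of compactness, irreducibility or growth. Theorem \ref{t:Lp} gives the $t$-entropy in
closed form on $L^p$. For $p=1$ and $p=\infty$ this is essentially the Donsker--Varadhan functional;
the main point is the range $1<p<\infty$. Outside the scale $L^p$ we describe the $t$-entropy only as
an upper limit of explicit integrals.

The proofs do not use the results of \cite{B}, but they borrow several known ideas. Averaging over
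time goes back to Misiurewicz's proof of the variational principle for the pressure \cite{Mi}. The
test functions come from Lozanovskii's factorization \cite{Lo}, whose link with entropy is exploited,
for example, in \cite{OS}. Separating the common part of two close densities is the device of Alicki
and Fannes \cite{AF}. On $L^p$ we use the iteration behind the converse of the Schur test and the
factorization of weights \cite{Ga,CJR}; see \cite{SW} for matrices and \cite{CLR} for recent work on
Schur tests.

Section \ref{s:1} contains the definitions and the two main statements. In Section \ref{s:2} we
prove one inequality of the Variational principle and reduce the other to the Averaging Theorem.
Section \ref{s:3} deals with concavity, duality and ergodicity, and Section \ref{s:4} with the proof
of the Averaging Theorem. Section \ref{s:5} is devoted to $L^p$. The last two sections apply the
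results to weighted shifts and to their sums.

\section{Variational Principle}\label{s:1}

Let $(X,m)$ be a space with a nonzero $\sigma$-finite measure. Let $E$ be a \emph{Banach function
space} on $X$. This means that $E$ is a Banach space of measurable functions, it contains a strictly
positive function, and $\abs{f_1}\le\abs f$ with $f\in E$ implies $f_1\in E$ and
$\norm{f_1}\le\norm f$. The K\"othe dual $E'$ consists of the functions $g$ with finite norm
$\sup_{\norm f\le1}\int\abs{fg}dm$; it is again a Banach function space. We assume that $E'$ is
\emph{norming}, that is, $\norm f=\sup_{\norm g_{E'}\le 1}\int\abs{fg}dm$. This holds if the norm of
$E$ is order continuous or has the Fatou property. Denote by $B$ and $B'$ the sets of strictly
positive functions in the unit balls of $E$ and $E'$. Relations between functions are understood
almost everywhere.

Let $(Y,\kappa)$ be another space with a nonzero $\sigma$-finite measure, and let
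$\alpha,\beta\colon Y\to X$ be measurable mappings under which null sets have null preimages. One may
regard $y\in Y$ as an edge from $\beta(y)$ to $\alpha(y)$. For $\gamma\in\{\alpha,\beta\}$ and
$h\ge0$ on $Y$, the Radon--Nikodym theorem defines a function $L_\gamma h$ on $X$ by
$$
\int_X f\,L_\gamma h\,dm=\int_Y h\,f\circ\gamma\,d\kappa,\qquad f\ge0.
$$
Clearly, $L_\gamma(h\,f\circ\gamma)=fL_\gamma h$. For $\varphi\in L^\infty(Y,\kappa)$ put
\begin{equation}\label{e:A}
A_\varphi f=L_\beta\bigl(e^\varphi f\circ\alpha\bigr),\qquad
\lambda(\varphi)=\lim_{n\to\infty}\frac1n\ln\norm{A_\varphi^n}.
\end{equation}
Our only assumption is that $A=A_0$ is a bounded operator on $E$. Then
$A'_\varphi g=L_\alpha(e^\varphi g\circ\beta)$ is bounded on $E'$, and
$$
\int_X g\,A_\varphi f\,dm=\int_X f\,A'_\varphi g\,dm=\int_Y e^\varphi f\circ\alpha\;g\circ\beta\,d\kappa .
$$

For $Y=X$, $\kappa=m$, $\beta=\mathrm{id}$ we get the weighted shift $e^\varphi f\circ\alpha$. If
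$Y$ consists of $N$ copies of $X$, we get a sum of $N$ weighted shifts. In fact, \emph{every} nonzero
positive operator $A$ on $E$ has the form \eqref{e:A}, provided it is order continuous:
$f_n\downarrow0$ implies $Af_n\downarrow0$. (This is automatic on $L^p$ for $p<\infty$.) Indeed,
replace $X$ by the Stone space of its measure algebra, which changes neither $E$ nor $A$, and fix
$u\in B$, $v\in B'$. The function $G\times H\mapsto\int_G v\,A(u1_H)\,dm$ is additive on clopen
rectangles. By compactness it extends to a finite measure on $Y=X\times X$, and by order continuity
the same formula holds on all measurable rectangles. Divide this measure by $v(x)u(x')$ to obtain
$\kappa$, and put $\beta(x,x')=x$, $\alpha(x,x')=x'$.

A \emph{density} is a nonnegative function with integral one. For a density $h$ on $Y$ the functions
$L_\alpha h$ and $L_\beta h$ are densities on $X$. We define the \emph{defect} and the
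\emph{entropy} of $h$ by
\begin{gather}
d(h)=\frac12\int_X\abs{L_\alpha h-L_\beta h}dm,\qquad
\sigma(h)=\sup_{f\in B,\;g\in B'}\sigma(h;f,g),\label{e:d}\\[3pt]
\sigma(h;f,g)=\int_Y h\ln\frac{f\circ\alpha\;g\circ\beta}{h}\,d\kappa.\label{e:sigma}
\end{gather}
Here and below an integral of the form $\int h\ln F$ is taken over the set $\{h>0\}$. By Jensen's
inequality, $-\infty\le\sigma(h)\le\ln\norm A$.

As in \cite{B}, a \emph{measure} is a positive functional $\mu$ on $L^\infty(Y,\kappa)$ with
$\mu(1)=1$. The set $M$ of all measures is compact in the *-weak topology, and we regard densities as
its elements. A measure is \emph{stationary} if $\mu(\chi\circ\alpha)=\mu(\chi\circ\beta)$ for all
$\chi\in L^\infty(X,m)$; this common value is denoted by $\bar\mu(\chi)$. Stationary measures form a
compact convex set $M_s$. Two of them are \emph{disjoint} if for each $\eps>0$ there is a measurable
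partition $X=G_1\sqcup G_2$ with $\bar\mu_i(G_i)>1-\eps$ for $i=1,2$. A stationary measure is
\emph{ergodic} if it is not a nontrivial convex combination of two disjoint ones.

We define the \emph{$t$-entropy} of $\mu\in M$ as
\begin{equation}\label{e:tau}
\tau(\mu)=\inf_{O(\mu),\ \eps>0}\ \sup\bigl\{\,\sigma(h)\bigm| h\in O(\mu),\ d(h)<\eps\,\bigr\},
\end{equation}
where $O(\mu)$ runs over the open neighborhoods of $\mu$ and $h$ over densities. Suprema and maxima
over the empty set equal $-\infty$. The name will be justified in Theorem \ref{t:shift}.

\begin{theorem}[Variational principle]\label{t:VP}
For every\/ $\varphi\in L^\infty(Y,\kappa)$,
\begin{align}
\lambda(\varphi)&=\lim_{\eps\to0}\ \sup_{d(h)<\eps}\biggl(\int_Y h\varphi\,d\kappa+\sigma(h)\biggr)\label{e:VP1}\\
&=\max_{\mu\in M_s}\bigl(\mu(\varphi)+\tau(\mu)\bigr).\label{e:VP2}
\end{align}
If\/ $\lambda(\varphi)>-\infty$, the maximum is attained at an ergodic measure. Conversely,
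\begin{equation}\label{e:dual}
\tau(\mu)=\inf_{\varphi\in L^\infty(Y,\kappa)}\bigl(\lambda(\varphi)-\mu(\varphi)\bigr),\qquad\mu\in M.
\end{equation}
\end{theorem}

Note that formula \eqref{e:VP1} involves no finitely additive measures.

Now let $E=L^p(X,m)$, where $1\le p\le\infty$ and $1/p+1/q=1$. A \emph{splitting} is a pair of
finite strictly positive measurable functions $w_\alpha,w_\beta$ on $Y$ such that
$w_\alpha^{1/p}w_\beta^{1/q}=1$ and both $L_\alpha w_\alpha$ and $L_\beta w_\beta$ are bounded. If $A$
is bounded on $L^1$ and on $L^\infty$, one can take $w_\alpha=w_\beta=1$. For $p=1$ a splitting
consists of $w_\alpha=1$ alone, and for $p=\infty$ of $w_\beta=1$ alone. Terms with coefficient
$1/\infty$ are always omitted. For $\gamma\in\{\alpha,\beta\}$ put
\begin{equation}\label{e:taug}
\tau_\gamma(\mu)=\inf_D\sum_{\omega\in D}\mu(\omega)
\ln\frac{\mu\bigl(L_\gamma(w_\gamma\omega)\circ\gamma\bigr)}{\mu(\omega)}.
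\end{equation}
Here $D$ runs over the finite partitions of unity on $Y$ by nonnegative measurable functions, and
summands with $\mu(\omega)=0$ are omitted. Thus $\tau_\gamma(\mu)$ is the conditional entropy of an
edge given its end $\gamma$, relative to the measure $w_\gamma\kappa$.

\begin{theorem}\label{t:Lp}
If\/ $E=L^p(X,m)$, then a splitting exists, and for every splitting
\begin{equation}\label{e:Lp}
\tau(\mu)=\frac1p\,\tau_\alpha(\mu)+\frac1q\,\tau_\beta(\mu),\qquad\mu\in M_s.
\end{equation}
\end{theorem}

\section{Proof of the Variational Principle}\label{s:2}

We use Jensen's inequality in the following form. If $w,F\ge0$, $\int w=s\in(0,\infty)$ and
$\int wF<\infty$, then $\int w\ln F$ is well defined in $[-\infty,\infty)$, and
\begin{equation}\label{e:J}
\int w\ln F\le s\ln\Bigl(\frac1s\int wF\Bigr).
\end{equation}
Put $\eta(\eps)=-\eps\ln\eps-(1-\eps)\ln(1-\eps)$, with $\eta(0)=\eta(1)=0$.

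\begin{prop}\label{p:easy}
Let\/ $\rho>e^{\lambda(0)}$ and\/ $C=\sum_{n\ge0}\rho^{-n}\norm{A^n}$. For every density\/ $h$ with
defect\/ $d(h)=\eps$ we have\/ $\sigma(h)\le\ln\rho+\eps\ln C+\eta(\eps)$.
\end{prop}

\proof. Take $f\in B$, $g\in B'$ and put $u=\sum_{n\ge0}\rho^{-n}A^nf$. Then $f\le u$,
$Au\le\rho u$ and $\norm u\le C$. Let $a=L_\alpha h$ and $b=L_\beta h$. On the set $\{h>0\}$,
$$
\frac{f\circ\alpha\;g\circ\beta}{h}=\frac{u\circ\alpha\;(b/u)\circ\beta}{h}\cdot
\Bigl(\frac fu\Bigr)\circ\alpha\cdot\Bigl(\frac{ug}{b}\Bigr)\circ\beta .
$$
The integrals of the three factors against $h\,d\kappa$ are at most $\int b\,(Au/u)\,dm\le\rho$, $1$
and $C$, respectively. Hence
$$
\sigma(h;f,g)\le\ln\rho+\int_X a\ln\frac fu\,dm+\int_X b\ln\frac{ug}b\,dm.
$$
The function $c=\min(a,b)$ has integral $1-\eps$. Since $f\le u$, replacing $a$ by $c$ does not
decrease the first integral. So by \eqref{e:J} the sum of the two integrals is at most
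$$
\int_X c\ln\frac{fg}b\,dm+\int_X(b-c)\ln\frac{ug}b\,dm\le
(1-\eps)\ln\frac1{1-\eps}+\eps\ln\frac C\eps .\qed
$$

The opposite estimate requires a construction, which we postpone to Section \ref{s:4}.

\begin{theorem}[Averaging Theorem]\label{t:av}
If\/ $n\ge2$ and\/ $A^n\ne0$, then there is a density\/ $h$ on\/ $Y$ such that
$$
d(h)\le\frac1n,\qquad\sigma(h)\ge\frac{\ln\norm{A^n}-2\ln n-4}{n}.
$$
\end{theorem}

Proposition \ref{p:easy} and Theorem \ref{t:av} give \eqref{e:VP1} for $\varphi=0$; if
$\lambda(0)=-\infty$, the proposition alone suffices. For general $\varphi$, replace $\kappa$ by
$e^\varphi\kappa$ and $h$ by $e^{-\varphi}h$. This turns $A$ into $A_\varphi$, preserves the defect,
and adds $\int h\varphi\,d\kappa$ to the entropy. So \eqref{e:VP1} holds in general.

Let $\mu\in M$ and $\delta>0$. On a small neighborhood of $\mu$ we have
$\int h\varphi\,d\kappa>\mu(\varphi)-\delta$. Therefore \eqref{e:tau} and \eqref{e:VP1} imply
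$\mu(\varphi)+\tau(\mu)\le\lambda(\varphi)$.

Conversely, suppose that $\lambda(\varphi)>-\infty$. Choose densities $h_n$ with $d(h_n)\to0$ and
$\int h_n\varphi\,d\kappa+\sigma(h_n)\to\lambda(\varphi)$, and let $\mu$ be a cluster point of this
sequence in $M$. It is stationary, because
$$
\biggl|\int_Y h_n(\chi\circ\alpha-\chi\circ\beta)\,d\kappa\biggr|\le2d(h_n)\norm\chi_\infty .
$$
Every neighborhood of $\mu$ contains infinitely many $h_n$, and so
$\tau(\mu)\ge\lambda(\varphi)-\mu(\varphi)$. This proves \eqref{e:VP2}. The remaining two assertions
of Theorem \ref{t:VP} are contained in Propositions \ref{p:conc} and \ref{p:erg} below.

\section{Properties of $t$-entropy}\label{s:3}

We need two tools. The first is Lozanovskii's theorem \cite{Lo}: for each $\delta>0$, every
$b\in L^1(X,m)$ is a product $fg$ with $\norm f_E\norm g_{E'}\le(1+\delta)\norm b_1$. Normalize the
moduli of the factors and mix them with small multiples of elements of $B$ and $B'$. We see that for
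every density $b$ on $X$ and every $\theta<1$ there are functions
\begin{equation}\label{e:Loz}
f^*\in B,\quad g^*\in B'\quad\text{with}\quad f^*g^*\ge\theta b .
\end{equation}

The second is the monotonicity of relative entropy. Let $h'\le Ch$ be densities on $Y$, and let
$b'=L_\beta h'$, $b=L_\beta h$. Then
\begin{equation}\label{e:mon}
0\le\int_X b'\ln\frac{b'}b\,dm\le\int_Y h'\ln\frac{h'}h\,d\kappa\le\ln C .
\end{equation}
The middle inequality is \eqref{e:J} with $w=h'$ and $F=(h/h')\cdot(b'/b)\circ\beta$.

\begin{prop}\label{p:conc}
The functional\/ $\tau$ is upper semicontinuous and concave on\/ $M$, and it satisfies\/
\eqref{e:dual}.
\end{prop}

\proof. Upper semicontinuity is clear from \eqref{e:tau}. Let $h=t_1h_1+t_2h_2$, where $t_i>0$,
$t_1+t_2=1$, and $h_i$ are densities with $\eps_i=d(h_i)<\eps<1/2$. Then $d(h)<\eps$. We claim that
\begin{equation}\label{e:almost}
\sigma(h)\ge t_1\sigma(h_1)+t_2\sigma(h_2)+2\eps\ln\eps+3\ln(1-2\eps)-\eta(\eps).
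\end{equation}
We may assume that $\sigma(h_i)>-\infty$. Take any $f_i\in B$, $g_i\in B'$ with finite
$\sigma(h_i;f_i,g_i)$. Put $a_i=L_\alpha h_i$, $b_i=L_\beta h_i$, $c_i=\min(a_i,b_i)$ and
$b=L_\beta h$. Apply \eqref{e:Loz} to $b$ with $\theta=1-2\eps$, and set
$$
f=\theta f^*+\eps(f_1+f_2)\in B,\qquad g=\theta g^*+\eps(g_1+g_2)\in B'.
$$
Then $f/f_i\ge\eps$, $g/g_i\ge\eps$ and $fg\ge\theta^3b$. Using \eqref{e:mon}, we get
\begin{align*}
\int_Y h_i&\ln\frac{f\circ\alpha\;g\circ\beta}h\,d\kappa-\sigma(h_i;f_i,g_i)\\
&=\int_Y h_i\ln\frac{h_i}h\,d\kappa+\int_X a_i\ln\frac f{f_i}\,dm+\int_X b_i\ln\frac g{g_i}\,dm\\
&\ge\int_X b_i\ln\frac{b_i}b\,dm+2\eps\ln\eps+\int_X c_i\ln\frac{fg}{f_ig_i}\,dm\\
&\ge2\eps\ln\eps+3\ln\theta-\int_X(b_i-c_i)\ln\frac b{b_i}\,dm-\int_X c_i\ln\frac{f_ig_i}{b_i}\,dm .
\end{align*}
All the summands here are well defined and differ from $-\infty$. By \eqref{e:J}, the two subtracted
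integrals add up to at most $\eta(\eps_i)\le\eta(\eps)$. Multiply by $t_i$, sum over $i$, and take
the supremum over $f_i,g_i$. This gives \eqref{e:almost}.

The error in \eqref{e:almost} tends to zero with $\eps$. Every neighborhood of $t_1\mu_1+t_2\mu_2$
contains a set $t_1O(\mu_1)+t_2O(\mu_2)$, so $\tau$ is concave. Finally, we have shown in Section
\ref{s:2} that $\lambda(\varphi)=\sup_{\mu\in M}(\mu(\varphi)+\tau(\mu))$. Hence \eqref{e:dual}
follows from the Fenchel--Moreau theorem; it is trivial if $\tau\equiv-\infty$. \qed\proofskip

Since $\lambda(\varphi+c)=\lambda(\varphi)+c$ for constants $c$, formula \eqref{e:dual} can be
rewritten as
\begin{equation}\label{e:dual0}
\tau(\mu)=\inf\{\,-\mu(\varphi)\mid\lambda(\varphi)<0\,\}.
\end{equation}

\begin{prop}\label{p:erg}
The\/ $t$-entropy is affine on the segment joining any two disjoint stationary measures. If\/
$\lambda(\varphi)>-\infty$, the maximum in\/ \eqref{e:VP2} is attained at an ergodic measure.
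\end{prop}

\proof. Let $\mu=t_1\mu_1+t_2\mu_2$ be a convex combination of disjoint measures, and let
$s_i>\tau(\mu_i)$. Choose $\varphi_i$ with $\lambda(\varphi_i)<0$ and $-\mu_i(\varphi_i)<s_i$. Put
$C=\sum_{n\ge0}(\|A_{\varphi_1}^n\|+\|A_{\varphi_2}^n\|)$, and fix $K$ with $Ce^{-K}\norm A<1$.

For $\eps>0$ take a partition $X=G_1\sqcup G_2$ as in the definition of disjointness. The set
$Y_i=\alpha^{-1}(G_i)\cap\beta^{-1}(G_i)$ satisfies $\mu_i(Y_i)>1-2\eps$. Let $\psi=\varphi_i$ on
$Y_i$ and $\psi=-K$ elsewhere. Then $A_\psi=Q+R$, where
$$
Q=1_{G_1}A_{\varphi_1}1_{G_1}+1_{G_2}A_{\varphi_2}1_{G_2},\qquad\norm R\le e^{-K}\norm A.
$$
Since $0\le Q^n\le A_{\varphi_1}^n+A_{\varphi_2}^n$, expanding the powers of $Q+R$ gives
$\sum_n\|A_\psi^n\|\le\sum_kC^{k+1}\norm R^k<\infty$. Thus $\lambda(\psi)\le0$, and
$\tau(\mu)\le-\mu(\psi)\le t_1s_1+t_2s_2+O(\eps)$, where the implied constant does not depend on the
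partition. Together with concavity, this proves the first assertion.

The maximizing measures in \eqref{e:VP2} form a nonempty compact convex set. It has an extreme point
by the Krein--Milman theorem. If this point were a nontrivial combination of two disjoint measures,
both of them would be maximizing, which is impossible. \qed

\section{Proof of the Averaging Theorem}\label{s:4}

Since $A^n$ is positive and $E'$ is norming, there are $f_0\in B$ and $g_n\in B'$ with
$$
Z=\int_X g_n\,A^nf_0\,dm\ge e^{-1}\norm{A^n}.
$$
Put $f_t=A^tf_0$ and $g_t=(A')^{n-t}g_n$, and consider the densities
$$
a_t=\frac{f_tg_t}Z\quad(0\le t\le n),\qquad
h_t=\frac{f_t\circ\alpha\;g_{t+1}\circ\beta}Z\quad(0\le t<n).
$$
They satisfy $L_\alpha h_t=a_t$ and $L_\beta h_t=a_{t+1}$. Let $h=\frac1n\sum_{t=0}^{n-1}h_t$ and
$b=L_\beta h$. Then $L_\alpha h-L_\beta h=(a_0-a_n)/n$, and so $d(h)\le1/n$.

Apply \eqref{e:Loz} to $b$ with $\theta=1-1/n$, and set
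$$
f=\theta f^*+\frac{f_0}n\in B,\qquad g=\theta g^*+\frac{g_n}n\in B'.
$$
Then $fg\ge\theta^3b$. On the set $\{h_t>0\}$ we have
$$
\frac{f\circ\alpha\;g\circ\beta}h=Z\cdot\frac{h_t}h\cdot\Bigl(\frac f{f_t}\Bigr)\circ\alpha\cdot
\Bigl(\frac g{g_{t+1}}\Bigr)\circ\beta .
$$
Each factor is integrable against $h_t\,d\kappa$, because $h_t\le nh$ and the functions $fg_t$ and
$f_{t+1}g$ are integrable. Hence all the integrals in the identity
\begin{multline}\label{e:sum}
n\sigma(h;f,g)=n\ln Z+\sum_{t=0}^{n-1}\int_Y h_t\ln\frac{h_t}h\,d\kappa\\
+\sum_{t=0}^{n-1}\int_X a_t\ln\frac f{f_t}\,dm+\sum_{t=1}^{n}\int_X a_t\ln\frac g{g_t}\,dm
\end{multline}
are well defined in $[-\infty,\infty)$, and we may regroup them.

The terms $\int a_0\ln(f/f_0)\,dm$ and $\int a_n\ln(g/g_n)\,dm$ are each at least $-\ln n$. For
$0<t<n$, the two terms containing $a_t$ add up to
\begin{align*}
\int_X a_t\ln\frac{fg}{Za_t}\,dm&\ge-\ln Z+3\ln\theta-\int_X a_t\ln\frac{a_t}b\,dm\\
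&\ge-\ln Z+3\ln\theta-\int_Y h_{t-1}\ln\frac{h_{t-1}}h\,d\kappa,
\end{align*}
where the last step is \eqref{e:mon}. Substitute these bounds into \eqref{e:sum}. All the relative
entropies cancel, except the nonnegative one for $h_{n-1}$. Therefore
$$
n\sigma(h)\ge\ln Z-2\ln n+3(n-1)\ln\Bigl(1-\frac1n\Bigr)\ge\ln\norm{A^n}-2\ln n-4 .
$$
This proves Theorem \ref{t:av} and completes the proof of Theorem \ref{t:VP}. \qed

\section{$T$-entropy on $L^p$}\label{s:5}

In this section $E=L^p(X,m)$. We begin with a version of the Schur test.

\begin{lemma}\label{l:schur}
Let\/ $1<p<\infty$ and\/ $\rho>e^{\lambda(\varphi)}$. There exist\/ $\chi\in L^\infty(X,m)$ and a
finite measurable function\/ $\xi$ on\/ $Y$ such that\/
$\varphi'=\varphi+\chi\circ\alpha-\chi\circ\beta$ satisfies
$$
L_\alpha\bigl(e^{\varphi'+p\xi}\bigr)\le\rho,\qquad L_\beta\bigl(e^{\varphi'-q\xi}\bigr)\le\rho .
$$
\end{lemma}

\proof. Put $R=\sum_{n\ge0}\rho^{-n}A_\varphi^n$ on $L^p$ and
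$R'=\sum_{n\ge0}\rho^{-n}(A'_\varphi)^n$ on $L^q$. Fix $f\in B$ and $\eps=1/(2\norm R)$, and define
$$
u_0=v_0=0,\qquad u_{j+1}=\eps R\bigl(f+v_j^{q-1}\bigr),\qquad v_{j+1}=\eps R'\bigl(u_j^{p-1}\bigr).
$$
By induction, these sequences increase and stay in the unit balls of $L^p$ and $L^q$. Their limits
satisfy $u=\eps R(f+v^{q-1})$ and $v=\eps R'(u^{p-1})$. Consequently,
$$
A_\varphi u\le\rho u,\qquad A'_\varphi v\le\rho v,\qquad u\ge\eps(f+v^{q-1}),\qquad v\ge\eps u^{p-1}.
$$
So $u,v>0$ and $\eps^{p-1}\le u^{p-1}/v\le1/\eps$. Thus $\chi=\frac1q\ln u-\frac1p\ln v$ is bounded.
Put
$$
U=\ln\frac{u\circ\alpha}{u\circ\beta},\qquad V=\ln\frac{v\circ\beta}{v\circ\alpha},\qquad
\xi=\frac{V-U}{pq}.
$$
Then $\varphi'=\varphi+U/q+V/p$, whence $\varphi'+p\xi=\varphi+V$ and $\varphi'-q\xi=\varphi+U$. It
remains to note that $L_\alpha(e^{\varphi+V})=A'_\varphi v/v$ and
$L_\beta(e^{\varphi+U})=A_\varphi u/u$. \qed\proofskip

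Since $\varphi'$ is bounded, $(e^{p\xi},e^{-q\xi})$ is a splitting. So splittings exist. Fix an
arbitrary one, and for $\psi\in L^\infty(Y,\kappa)$ put
$\ell_\gamma(\psi)=\ln\|L_\gamma(w_\gamma e^\psi)\|_\infty$.

\begin{lemma}\label{l:inf}
For\/ $1\le p\le\infty$ we have
$$
\lambda(\varphi)=\inf\Bigl(\frac1p\,\ell_\alpha(\psi_1)+\frac1q\,\ell_\beta(\psi_2)\Bigr),
$$
where the infimum is over all bounded measurable\/ $\psi_1,\psi_2,\chi$ such that\/
$\psi_1/p+\psi_2/q=\varphi+\chi\circ\alpha-\chi\circ\beta$.
\end{lemma}

\proof. For such a triple put $\varphi'=\psi_1/p+\psi_2/q$. The operator
$A_{\varphi'}=e^{-\chi}A_\varphi e^\chi$ is similar to $A_\varphi$. If $1<p<\infty$, then H\"older's
inequality gives, for $f,g\ge0$,
$$
\int_X g\,A_{\varphi'}f\,dm\le\biggl(\int_Y w_\alpha e^{\psi_1}f^p\circ\alpha\,d\kappa\biggr)^{1/p}
\biggl(\int_Y w_\beta e^{\psi_2}g^q\circ\beta\,d\kappa\biggr)^{1/q}.
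$$
So $\lambda(\varphi)\le\ln\|A_{\varphi'}\|\le\ell_\alpha(\psi_1)/p+\ell_\beta(\psi_2)/q$. For $p=1$
and $p=\infty$ the last inequality is an equality.

Conversely, let $\rho>e^{\lambda(\varphi)}$, and first let $1<p<\infty$. Write
$w_\alpha=e^{p\xi_0}$, $w_\beta=e^{-q\xi_0}$, and take $\chi,\xi,\varphi'$ from Lemma \ref{l:schur}.
Let $\zeta$ be the truncation of $\xi-\xi_0$ to $[-K,K]$. Put $\psi_1=\varphi'+p\zeta$ and
$\psi_2=\varphi'-q\zeta$. This triple is admissible, and
$$
w_\alpha e^{\psi_1}\le e^{\varphi'+p\xi}+e^{-pK}w_\alpha e^{\varphi'},\qquad
w_\beta e^{\psi_2}\le e^{\varphi'-q\xi}+e^{-qK}w_\beta e^{\varphi'}.
$$
Hence $\ell_\alpha(\psi_1)$ and $\ell_\beta(\psi_2)$ are at most $\ln\rho+o(1)$ as $K\to\infty$.

For $p=1$, the function $v=\sum_n\rho^{-n}(A'_\varphi)^n1$ is bounded, $v\ge1$, and
$A'_\varphi v\le\rho v$. So $\chi=-\ln v$ gives $\ell_\alpha(\psi_1)\le\ln\rho$. For $p=\infty$ take
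$\chi=\ln\sum_n\rho^{-n}A_\varphi^n1$. \qed

\begin{lemma}\label{l:DV}
For\/ $\mu\in M$ we have\/
$\tau_\gamma(\mu)=\inf_\psi\bigl(\ell_\gamma(\psi)-\mu(\psi)\bigr)$, where\/ $\psi$ runs over\/
$L^\infty(Y,\kappa)$.
\end{lemma}

\proof. Let $\nu(\psi)=\mu(L_\gamma(w_\gamma\psi)\circ\gamma)$. For a fixed $D$, the sum in
\eqref{e:taug} equals
$$
\inf_{(c_\omega)}\Bigl(\sum_{\omega\in D}e^{c_\omega}\nu(\omega)-1-\sum_{\omega\in D}c_\omega\mu(\omega)\Bigr),
$$
where $c_\omega\in\mathbb R$. For $\psi=\sum c_\omega\omega$ we have
$e^\psi\le\sum e^{c_\omega}\omega$, with equality if $D$ consists of indicators. Since simple
functions are dense in $L^\infty$, it follows that
$$
\tau_\gamma(\mu)=\inf_\psi\bigl(\nu(e^\psi)-1-\mu(\psi)\bigr).
$$
Denote by $s$ the infimum in the statement of the lemma. In computing it we may assume that
$\ell_\gamma(\psi)=0$, and then $\nu(e^\psi)\le1$. So $\tau_\gamma(\mu)\le s$.

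Given any $\psi$ and $\delta>0$, put $F=L_\gamma(w_\gamma e^\psi)+\delta$. Then
$\ell_\gamma(\psi-\ln F\circ\gamma)\le0$, and therefore
$$
s\le\mu(\ln F\circ\gamma)-\mu(\psi)\le\nu(e^\psi)+\delta-1-\mu(\psi).
$$
Thus $s\le\tau_\gamma(\mu)$. \qed\proofskip

To prove Theorem \ref{t:Lp}, substitute Lemma \ref{l:inf} into \eqref{e:dual}. For a stationary
$\mu$ the function $\chi$ drops out, and the infima over $\psi_1$ and $\psi_2$ separate:
$$
\tau(\mu)=\frac1p\inf_{\psi_1}\bigl(\ell_\alpha(\psi_1)-\mu(\psi_1)\bigr)
+\frac1q\inf_{\psi_2}\bigl(\ell_\beta(\psi_2)-\mu(\psi_2)\bigr).
$$
By Lemma \ref{l:DV}, this is \eqref{e:Lp}. \qed

\section{Weighted Shift Operators}\label{s:6}

Let $Y=X$, $\kappa=m$ and $\beta=\mathrm{id}$, and let $E$ be arbitrary again. Then
$A_\varphi f=e^\varphi f\circ\alpha$, and $M_s$ is the set of $\alpha$-invariant measures. Write
$S_n\varphi=\sum_{i<n}\varphi\circ\alpha^i$. For $E=L^1$, the $t$-entropy of \cite{B} is
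$\inf_n\tau_n(\mu)/n$, where
$$
\tau_n(\mu)=\inf_D\ \sup_{\norm f_1=1}\ \sum_{\omega\in D}\mu(\omega)
\ln\frac{\int_X\omega\abs{f\circ\alpha^n}dm}{\mu(\omega)} .
$$

\begin{theorem}\label{t:shift}
For every\/ $E$, the\/ $t$-entropy is affine on\/ $M_s$. If\/ $E=L^1(X,m)$, then\/
$\tau_n(\mu)=n\tau(\mu)$ for all\/ $n\in\mathbb N$ and\/ $\mu\in M_s$. In particular, in this case\/
$\tau$ is the\/ $t$-entropy of\/ {\rm\cite{B}}, and
$$
\tau(\mu)=\tau_1(\mu)=\inf_D\sum_{\omega\in D}\mu(\omega)\ln\frac{\mu(L_\alpha\omega)}{\mu(\omega)} .
$$
\end{theorem}

\proof. Let $\lambda_n(\psi)$ be the logarithm of the spectral radius of $e^\psi A^n$. It is convex
in $\psi$, by Theorem \ref{t:VP} applied to $\alpha^n$. The operators
$e^{\psi\circ\alpha}A^n=A\cdot e^\psi A^{n-1}$ and $e^\psi A^{n-1}\cdot A$ have the same spectral
radius, so $\lambda_n(\psi\circ\alpha)=\lambda_n(\psi)$. Hence for $\mu\in M_s$,
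\begin{equation}\label{e:n}
\mu(\psi)+n\tau(\mu)\le n\lambda(\psi/n)=\lambda_n(S_n\psi/n)\le\lambda_n(\psi)\le\ln\|e^\psi A^n\|.
\end{equation}
Taking $\psi=S_n\varphi$ and using \eqref{e:dual}, we also see that
\begin{equation}\label{e:ntau}
n\tau(\mu)=\inf_\psi\bigl(\lambda_n(\psi)-\mu(\psi)\bigr).
\end{equation}

Let $\mu=t_1\mu_1+t_2\mu_2$ be a convex combination of invariant measures, and let
$s_i>\tau(\mu_i)$. By \eqref{e:dual0}, choose $\varphi_i$ with $\lambda(\varphi_i)<0$ and
$-\mu_i(\varphi_i)<s_i$. For large $n$, the function $\psi=\max(S_n\varphi_1,S_n\varphi_2)$ satisfies
$\|e^\psi A^n\|\le\|A_{\varphi_1}^n\|+\|A_{\varphi_2}^n\|\le1$. By \eqref{e:n},
$n\tau(\mu)\le-\mu(\psi)\le n(t_1s_1+t_2s_2)$. So $\tau$ is convex as well as concave.

Now let $E=L^1$. Apply Theorems \ref{t:VP} and \ref{t:Lp} and Lemma \ref{l:DV} to $\alpha^n$. In view
of \eqref{e:ntau} and the invariance of $\mu$, they give
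$$
n\tau(\mu)=\inf_D\sum_{\omega\in D}\mu(\omega)\ln\frac{\mu(L_\alpha^n\omega)}{\mu(\omega)}
=\inf_\psi\bigl(\ln\|e^\psi A^n\|-\mu(\psi)\bigr).
$$
Densities are *-weakly dense in $M$. Letting $f$ tend to $\mu$ in the definition of $\tau_n(\mu)$
shows that $\tau_n(\mu)$ is at least the first infimum. If $\psi$ is simple and $D$ consists of the
indicators of its level sets, then by the concavity of the logarithm each sum in that definition is
at most $\ln\|e^\psi A^n\|-\mu(\psi)$. So $\tau_n(\mu)$ is at most the second infimum.
\qed\proofskip

Next we allow matrix weights, which may degenerate. Let $W$ be a bounded measurable function on $X$
whose values are complex $N\times N$ matrices. Consider the operator $Tf=W\cdot f\circ\alpha$ on the
space of $\mathbb C^N$-valued functions whose Euclidean length belongs to $E$. Put
$$
\varphi_n=\ln\|W\cdot W\circ\alpha\cdots W\circ\alpha^{n-1}\|,\qquad
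\mu(\varphi_n)=\inf_K\mu\bigl(\max(\varphi_n,-K)\bigr).
$$
For $\mu\in M_s$ the sequence $\mu(\varphi_n)$ is subadditive. So the \emph{Lyapunov exponent}
$\Lambda(\mu)=\lim\mu(\varphi_n)/n=\inf\mu(\varphi_n)/n$ exists, and it is affine and upper
semicontinuous on $M_s$. The next proof follows the usual pattern for subadditive potentials
(cf.\ \cite{CFH}).

\begin{theorem}\label{t:matrix}
The spectral radius of\/ $T$ satisfies
$$
\ln r(T)=\max_{\mu\in M_s}\bigl(\Lambda(\mu)+\tau(\mu)\bigr),
$$
and the maximum is attained at an extreme point of\/ $M_s$.
\end{theorem}

\proof. The norm of a matrix is at most the sum of the lengths of its columns. Hence
$\norm{T^n}\le\|e^{\varphi_n}A^n\|\le N\norm{T^n}$. Apply \eqref{e:n} to $\psi=\max(\varphi_n,-K)$
and let $K\to\infty$. We get $n(\Lambda(\mu)+\tau(\mu))\le\ln(N\norm{T^n})$, and so
$\Lambda(\mu)+\tau(\mu)\le\ln r(T)$.

Now fix $k$ and $K$, and put $\psi=\max(\varphi_k,-K)$. For each $i=0,\dots,k-1$, cut the product
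defining $\varphi_n$ into an initial piece of length $i$, blocks of length $k$, and a remainder.
Averaging the resulting estimates over $i$ gives $\varphi_n\le S_n\psi/k+C$, with $C$ independent of
$n$. Thus $\ln r(T)\le\lambda(\psi/k)$. By \eqref{e:VP2}, the compact set of all $\mu\in M_s$ with
$\mu(\psi)/k+\tau(\mu)\ge\ln r(T)$ is nonempty. These sets decrease as $K$ grows, so
$$
M_k=\{\,\mu\in M_s\mid\mu(\varphi_k)/k+\tau(\mu)\ge\ln r(T)\,\}
$$
is nonempty and compact. By subadditivity, $M_{2k}\subset M_k$. Any $\mu\in\bigcap_jM_{2^j}$
satisfies $\Lambda(\mu)+\tau(\mu)\ge\ln r(T)$. Finally, $\Lambda+\tau$ is affine and upper
semicontinuous. So the maximizing measures form a closed face of $M_s$, which contains an extreme
point. \qed

\section{Sums of Weighted Shift Operators}\label{s:7}

Theorems \ref{t:VP} and \ref{t:Lp} apply to sums generated by arbitrary mappings. The formula is
especially simple when $\alpha_1,\dots,\alpha_N$ are invertible and preserve the class of $m$. Let
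$J_k=d(m\circ\alpha_k)/dm$, and consider on $L^p(X,m)$ the operator
$$
A_\varphi f=\sum_{k=1}^Ne^{\varphi_k}J_k^{1/p}f\circ\alpha_k .
$$
Here $Y$ consists of $N$ copies of $X$. On the $k$-th copy we have $\beta=\mathrm{id}$,
$\alpha=\alpha_k$ and $\kappa=J_k^{1/p}m$, and we take $w_\alpha=J_k^{1/q}$, $w_\beta=J_k^{-1/p}$.
Then $L_\beta(w_\beta h)=\sum h_k$ and $L_\alpha(w_\alpha h)=\sum h_k\circ\alpha_k^{-1}$, so this is
a splitting.

A measure on $Y$ is a tuple $(\mu_k)$ of total mass one. It is stationary if
$\sum\mu_k=\sum\alpha_k\mu_k$, where $\alpha_k\mu_k$ is the image of $\mu_k$. Put
\begin{equation}\label{e:H}
H(\mu_1,\dots,\mu_N)=\inf\Bigl\{-\sum_k\mu_k(\psi_k)\Bigm|\psi_k\in L^\infty(X,m),\ \sum_ke^{\psi_k}\le1\Bigr\}.
\end{equation}
Theorems \ref{t:VP} and \ref{t:Lp} and Lemma \ref{l:DV} give
\begin{equation}\label{e:sums}
\lambda(\varphi)=\max_{\mu\ \mathrm{stationary}}\Bigl(\sum_k\mu_k(\varphi_k)
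+\frac1qH(\mu_1,\dots,\mu_N)+\frac1pH(\alpha_1\mu_1,\dots,\alpha_N\mu_N)\Bigr),
\end{equation}
whatever the growth of the group generated by the $\alpha_k$.

For continuous weights on a compact metric space, it is natural to ask whether Borel measures can be
used in \eqref{e:sums}. For Borel measures $\nu_k$ we take continuous $\psi_k$ in \eqref{e:H}. By
Jensen's inequality and approximation, this gives the usual conditional entropy
$$
H(\nu_1,\dots,\nu_N)=\sum_k\int_X\ln\frac{d\bar\nu}{d\nu_k}\,d\nu_k,\qquad\bar\nu=\sum_k\nu_k .
$$

Suppose that the $\alpha_k$ are homeomorphisms and generate a group $\Gamma$. Its action is called
\emph{amenable} \cite{AR} if for each $\eps>0$ there are continuous functions $\pi_s\ge0$,
$s\in\Gamma$, vanishing for $s$ outside a finite set $F$, such that for all $x$ and $k$
\begin{equation}\label{e:am}
\sum_s\pi_s(x)=1,\qquad\sum_s\abs{\pi_{\alpha_ks}(\alpha_kx)-\pi_s(x)}<\eps .
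\end{equation}
Every action of an amenable group is amenable: take $\pi_s=1/\abs F$ for $s$ in a F{\o}lner set $F$.
In particular, this covers solvable groups of exponential growth.

\begin{theorem}\label{t:Borel}
Let\/ $X$ be a compact metric space, and let\/ $m$ be a\/ $\sigma$-finite Borel measure that is
positive on nonempty open sets. If the action of\/ $\Gamma$ is amenable and the\/ $\varphi_k$ are
continuous, then\/ \eqref{e:sums} holds with the maximum taken over stationary tuples of Borel
measures.
\end{theorem}

\proof. Restrict a maximizing measure in \eqref{e:sums} to continuous functions. We get a stationary
Borel tuple, and neither entropy decreases. So it suffices to show that the expression in
\eqref{e:sums} is at most $\lambda(\varphi)$ for every stationary Borel tuple $(\nu_k)$.

Let $c>\lambda(\varphi)$. By Lemma \ref{l:inf}, after subtracting constants, there are bounded
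functions $\psi_k,\psi'_k,\chi$ such that
\begin{equation}\label{e:cert}
\sum_ke^{\psi_k}\le1,\quad\ \sum_ke^{\psi'_k}\le1,\quad\
\varphi_k+\chi\circ\alpha_k-\chi\le c+\frac{\psi_k}q+\frac{\psi'_k\circ\alpha_k}p .
\end{equation}
These inequalities hold at every point of some $\Gamma$-invariant set $X_0$ of full measure, and this
set is dense. Given $\eps>0$, take $\pi_s$ and $F$ as in \eqref{e:am}. Choose a finite continuous
partition of unity $\{\theta_j\}$ and points $x_j\in X_0$ such that
$\abs{\varphi_k(sx_j)-\varphi_k(sx)}<\eps$ for all $k$ whenever $\theta_j(x)>0$ and $s\in F$. For a
bounded function $\psi$ on $X_0$, define the continuous function
$$
\Theta\psi(x)=\sum_{s,j}\pi_s(x)\,\theta_j(s^{-1}x)\,\psi(sx_j).
$$
The operator $\Theta$ is positive, $\Theta1=1$, and $\abs{\Theta\varphi_k-\varphi_k}\le\eps$. The
substitution $s\mapsto\alpha_ks$ and \eqref{e:am} show that
$$
\abs{(\Theta\psi)\circ\alpha_k-\Theta(\psi\circ\alpha_k)}\le\eps\sup\abs\psi .
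$$
By convexity, $\sum_ke^{\Theta\psi_k}\le1$ and $\sum_ke^{\Theta\psi'_k}\le1$. Apply $\Theta$ to the
last inequality in \eqref{e:cert}, integrate against $\nu_k$, and sum over $k$. The terms with
$\Theta\chi$ cancel by stationarity, and we obtain
$$
\sum_k\nu_k(\varphi_k)\le c+O(\eps)-\frac1qH(\nu_1,\dots,\nu_N)
-\frac1pH(\alpha_1\nu_1,\dots,\alpha_N\nu_N).
$$
Let $\eps\to0$ and then $c\to\lambda(\varphi)$. \qed\proofskip

Among finitely generated groups, the amenable ones are exactly those for which the Borel formula
holds for all actions. Indeed, let $\Gamma$ be nonamenable, with a symmetric generating set
$\alpha_1,\dots,\alpha_N$. Let it act on its one-point compactification, with $m$ the counting
measure on $\Gamma$, and take $p=2$, $\varphi=0$. The tuple $\nu_k=\delta_\infty/N$ gives the value
$\ln N$, whereas $\lambda(0)<\ln N$ by Kesten's theorem \cite{Ke}. Formula \eqref{e:sums} with
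finitely additive measures remains valid in this example.

\end{document}
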